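# A short proof of the lacunary spherical maximal theorem on hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang proved that the spherical maximal operator on $\mathbb H^n$, $n\ge2$, with radii in $\{2^{-j}:j\ge1\}\cup\{1,2,\dots\}$ is bounded on $L^p$ for $1<p\le\infty$. We deduce this from a telescoping sum and one elementary $L^2$ estimate. Small and large radii are treated together, and no other maximal theorem is used.

## 1. Introduction

Let $X=\mathbb H^n$, $n\ge 2$, be real hyperbolic space of curvature $-1$, with volume $dx$. Let $\sigma_{x,t}$ be the uniform probability measure on the sphere of centre $x$ and radius $t$, and put
$$A_tf(x)=\int f\,d\sigma_{x,t},\qquad \Lambda=\{2^{-j}:j\ge1\}\cup\{1,2,3,\dots\}.$$

**Theorem** (Wang–Zhang [15, Theorem 1.1]). *For all $n\ge2$, $1<p\le\infty$ and $f\in L^p(X)$,*
$$\Big\|\sup_{t\in\Lambda}|A_tf|\Big\|_p\le C_{n,p}\|f\|_p .$$

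### Previous results and proofs

The Euclidean lacunary theorem is due to Calderón [2] and Coifman–Weiss [3]. Its standard proofs use Calderón–Zygmund theory (see [14, §2]) or Littlewood–Paley theory with a bootstrap in $p$ [6]. On $\mathbb H^n$, the supremum over all radii is bounded for $p>n/(n-1)$, by El Kohen [7] and Ionescu [10]. The integer radii are covered by work of Nevo [13].

Wang and Zhang embed $A_t$ in an analytic family of means of complex order, whose multipliers are Legendre functions. Their proof then has three parts.

- For large radii they use the Kunze–Stein phenomenon, through Herz's majorization principle, and the Hardy–Littlewood maximal theorem on $\mathbb H^n$.
- For small radii they use the heat maximal theorem, a square function, and a localized Calderón–Zygmund decomposition with a Hörmander-type kernel estimate.
- They conclude by Marcinkiewicz interpolation and interpolation of analytic families.

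Dakshi and Pusti [5] extended the result to all rank one symmetric spaces of noncompact type. They also work with means of complex order, special function estimates and Herz's principle.

### What is new

The contribution here is the proof. It uses none of the tools in the list above, no Littlewood–Paley theory, and no Euclidean maximal theorem. The means of complex order are not needed and are not studied. There are two steps.

1. Lemma 1 derives the maximal inequality directly from an estimate involving only two radii at a time.
2. Lemma 2 proves that estimate for all radii at once, in terms of $h(t)=2^t-1$.

The set $\Lambda$ enters only through the property
$$h(t)\ge2h(s)\qquad\text{whenever } s<t \text{ belong to }\Lambda. \tag{1}$$
Indeed, consecutive elements satisfy $t=2s$ or $t=s+1$, and we have $h(2s)=(2^s+1)h(s)$ and $h(s+1)=2h(s)+1$.

The telescoping in Lemma 1 is borrowed from the classical proof of the dual Doob inequality for martingales; see Burkholder–Davis–Gundy [1] and Garsia [8], and [11] for recent uses of duality. The added observation is that the error made in treating spherical means as conditional expectations is controlled by a modulus of continuity. Related criteria of a different form are the modified Doob inequality of Naor–Tao [12] and the sparse domination theorem of [4], which assumes an $L^p$-improving estimate with a Dini modulus.

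### Results quoted

We use two textbook theorems. One is the Riesz–Thorin theorem. The other is the Plancherel theorem on $X$ [9, Chapter III, §1], in the following form.

**(P)** *Let $\rho=(n-1)/2$. There are a positive measure $m$ on $(0,\infty)\times\mathbb S^{n-1}$ and a linear isometry $F\mapsto\widehat F$ from $L^2(X)$ into $L^2(m)$ such that $\widehat{A_tF}(\lambda,b)=\varphi_\lambda(t)\widehat F(\lambda,b)$, where*
$$\varphi_\lambda(t)=c_n\int_0^\pi(\cosh t-\sinh t\cos\theta)^{i\lambda-\rho}\sin^{n-2}\theta\,d\theta,\qquad c_n^{-1}=\int_0^\pi\sin^{n-2}\theta\,d\theta .$$

Below, $C$ denotes a constant depending only on $n$.

## 2. A maximal inequality by telescoping

The measure $d\mu_t(x,y)=d\sigma_{x,t}(y)\,dx$ on $X\times X$ is symmetric. To see this, take $\Phi\in C_c(X\times X)$, integrate $\Phi(x,y)-\Phi(y,x)$ against $dx\,dy$ over the symmetric set $\{d(x,y)<t\}$, and differentiate in $t$.

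In particular, both marginals of $\mu_t$ are $dx$. So $A_t$ is a well-defined contraction on every $L^q(X)$, $1\le q\le\infty$, and $\int F\,A_tG=\int G\,A_tF$ for $F,G\ge0$. Define the modulus of continuity
$$\omega_q(F,s)=\|F(y)-F(x)\|_{L^q(d\mu_s(x,y))}.$$
It is a seminorm in $F$, and $\omega_q(F,s)\le2\|F\|_q$.

**Lemma 1.** *Let $1<p<\infty$, $q=p/(p-1)$ and $t_1,\dots,t_N>0$. Suppose that*
$$\omega_q(A_{t_k}g,t_j)\le\varepsilon_{j-k}\|g\|_q\qquad(1\le k\le j\le N,\ g\in L^q), \tag{2}$$
*where $\varepsilon_i\ge0$ and $K=\sum_{i\ge0}\varepsilon_i<\infty$. Then*
$$\Big\|\max_{j\le N}|A_{t_j}f|\Big\|_p\le q(1+K)\|f\|_p .$$

*Proof.* We may assume $f\ge0$. Let $M=\max_jA_{t_j}f\in L^p$, and choose $g\ge0$ with $\|g\|_q=1$ and $\int gM=\|M\|_p$. Partition $X$ into measurable sets $X_j$ on which $M=A_{t_j}f$. Put
$$g_j=g\mathbf 1_{X_j},\qquad S_j=\sum_{k\le j}A_{t_k}g_k,\qquad S=S_N\in L^q.$$
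Then
$$\|M\|_p=\sum_j\int g_j\,A_{t_j}f=\int fS\le\|f\|_p\|S\|_q,$$
so it suffices to show that $\|S\|_q\le q(1+K)$.

We use the elementary inequality
$$b^q-a^q\le q\,b^{q-1}(b-a)\qquad(0\le a\le b). \tag{3}$$
Apply it to consecutive terms of $0=S_0\le S_1\le\dots\le S_N=S$, then sum and integrate:
$$\|S\|_q^q\le q\sum_j\int S_j^{q-1}\,A_{t_j}g_j=q\sum_j\int g_j\,A_{t_j}\big(S_j^{q-1}\big). \tag{4}$$

To remove the last average, introduce the error term
$$R(x)=\Big(\sum_j\int|S_j(y)-S_j(x)|^q\,d\sigma_{x,t_j}(y)\Big)^{1/q}.$$
The inequalities of Jensen and Minkowski for the probability measure $\sigma_{x,t_j}$ give
$$A_{t_j}\big(S_j^{q-1}\big)(x)\le\|S_j\|_{L^q(\sigma_{x,t_j})}^{q-1}\le\big(S_j(x)+R(x)\big)^{q-1}.$$
Insert this in (4). Since $S_j\le S$ and $\sum_jg_j=g$, Hölder's inequality yields
$$\|S\|_q^q\le q\int g\,(S+R)^{q-1}\le q\big(\|S\|_q+\|R\|_q\big)^{q-1}. \tag{5}$$

By (2), Young's inequality for sequences, and the disjointness of the sets $X_k$,
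$$\|R\|_q^q=\sum_j\omega_q(S_j,t_j)^q\le\sum_j\Big(\sum_{k\le j}\varepsilon_{j-k}\|g_k\|_q\Big)^q\le K^q\sum_k\|g_k\|_q^q=K^q.$$
Finally, let $b=\|S\|_q+K<\infty$. By (3) and (5),
$$b^q\le\|S\|_q^q+qKb^{q-1}\le q(1+K)b^{q-1}.$$
Hence $\|S\|_q\le b\le q(1+K)$. ∎

## 3. The estimate for two radii

**Lemma 2.** *For all $s,t>0$ and $g\in L^2(X)$,*
$$\omega_2(A_tg,s)^2\le C\,\frac{h(s)}{h(t)}\,\|g\|_2^2 .$$

*Proof.* We first rewrite $\varphi_\lambda$ in Mehler's classical form. Substitute $e^u=\cosh t-\sinh t\cos\theta$, where $-t<u<t$, and write $v=2(\cosh t-\cosh u)$. Then $e^u\,du=\sinh t\sin\theta\,d\theta$ and $(\sinh t\sin\theta)^2=e^uv$. Therefore
$$c_n\sin^{n-2}\theta\,d\theta=e^{\rho u}w_t(u)\,du,\qquad w_t(u)=c_n(\sinh t)^{2-n}\,v^{(n-3)/2}.$$
This measure has mass one, and $w_t$ is even. So
$$\varphi_\lambda(t)=2\int_0^t\cos(\lambda u)\,w_t(u)\,du,\qquad 1=2\int_0^t\cosh(\rho u)\,w_t(u)\,du. \tag{6}$$
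In particular, $\varphi_\lambda$ is real. We need two bounds on it, for $\lambda>0$.

*Closeness to $1$.* For $0\le u\le s$,
$$0\le\cosh\rho u-\cos\lambda u\le\rho u\sinh\rho u+\lambda u\le(\rho+\lambda)s\cosh\rho u .$$
Integrating against $2w_s(u)\,du$ and using (6), we get
$$0\le1-\varphi_\lambda(s)\le(\rho+\lambda)s. \tag{7}$$

*Decay.* Let $0\le u<t$. We have $v\le2(\cosh t-1)\le\sinh^2t$. By convexity of $\cosh$, we also have $v\ge(t-u)(\cosh t-1)/t$. Since $n\ge2$, it follows that
$$w_t(u)\le c_nv^{-1/2}\le B\,(t-u)^{-1/2},\qquad B=c_n\Big(\frac t{\cosh t-1}\Big)^{1/2}.$$
Let $\delta=\min(t,1/\lambda)$. Then $\int_{t-\delta}^tw_t\le2B\delta^{1/2}$. If $\delta<t$, then $\delta=1/\lambda$. Since $w_t$ is positive and monotone on $[0,t)$, one integration by parts gives in that case
$$\Big|\int_0^{t-\delta}\cos(\lambda u)\,w_t(u)\,du\Big|\le\frac2\lambda\max_{[0,t-\delta]}w_t\le2B\delta^{1/2}.$$
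Thus $|\varphi_\lambda(t)|\le8B\delta^{1/2}$ in all cases, that is,
$$\varphi_\lambda(t)^2\le\frac{C\,t\,\delta}{\cosh t-1}. \tag{8}$$

*Conclusion.* Multiply (7) by (8) and use $(\rho+\lambda)\delta\le\rho t+1$:
$$\big(1-\varphi_\lambda(s)\big)\varphi_\lambda(t)^2\le C\,s\,\frac{t(1+t)}{\cosh t-1}\le C\,\frac{h(s)}{h(t)}. \tag{9}$$
The last step holds because $s\le h(s)/\log2$ and because $t(1+t)h(t)/(\cosh t-1)$ is bounded on $(0,\infty)$. Indeed, this function tends to $2\log2$ at $0$ and, since $2<e$, to $0$ at $\infty$.

Expanding the square shows that $\omega_2(F,s)^2=2\|F\|_2^2-2\operatorname{Re}\langle A_sF,F\rangle$. With $F=A_tg$, (P) gives
$$\omega_2(A_tg,s)^2=2\int\big(1-\varphi_\lambda(s)\big)\varphi_\lambda(t)^2\,|\widehat g|^2\,dm,$$
and the lemma follows from (9). ∎

## 4. Proof of the theorem

The case $p=\infty$ is trivial. Let $1<p<\infty$, $q=p/(p-1)$ and $\eta=\min(1/p,1/q)$.

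Consider the linear map $g\mapsto A_tg(y)-A_tg(x)$ from $L^r(X)$ to $L^r(\mu_s)$. Its norm is at most $2$ for $r=1$ and $r=\infty$. By Lemma 2, its norm is at most $C(h(s)/h(t))^{1/2}$ for $r=2$. The Riesz–Thorin theorem gives
$$\omega_q(A_tg,s)\le C\big(h(s)/h(t)\big)^{\eta}\|g\|_q .$$

Let $t_1>\dots>t_N$ be any finitely many elements of $\Lambda$. By (1), $h(t_j)/h(t_k)\le2^{-(j-k)}$ for $k\le j$. Hence (2) holds with $\varepsilon_i=C2^{-\eta i}$, and Lemma 1 gives
$$\Big\|\max_{j\le N}|A_{t_j}f|\Big\|_p\le q\Big(1+\frac{C}{1-2^{-\eta}}\Big)\|f\|_p .$$
The constant does not depend on the chosen radii or on their number. Since $\Lambda$ is countable, monotone convergence completes the proof. ∎

**Remark.** The factor $2$ in (1) can be replaced by any $a>1$, at the cost of replacing $2^{-\eta}$ by $a^{-\eta}$. So the same proof applies to every set of radii whose image under $h$ is lacunary in the usual sense.
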